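\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\R{\mathbf{R}}

\newtheorem{theo}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corol}{\hspace*{\parindent}Corollary}
\newtheorem{prop}{\hspace*{\parindent}Proposition}
\newcounter{theremark}
\newcommand{\rem}{\par\refstepcounter{theremark}\textbf{Remark \arabic{theremark}.} }
\title{Unimodality of the Dirichlet-multinomial and Ewens--Pitman likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} We prove that the Dirichlet-multinomial
likelihood of any collection of count vectors with a common total
has at most one stationary point, and that this point is the global
maximum. The beta-binomial likelihood is the case of two
categories. Levin and Reeds, settling a conjecture of Good, proved
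this in 1977 for a single unknown parameter; here all parameters
are unknown. We determine exactly when the maximum exists, deduce
global convergence of the standard fixed-point iteration, and show
that the assumption of a common total cannot be dropped. We also
prove that the two-parameter Ewens--Pitman likelihood of every
non-trivial partition has exactly one local maximum. Both results
rest on a superadditivity inequality for the logarithmic
derivatives of Pochhammer's symbol.}
\end{center}

\bigskip

\paragraph{1. Introduction.} The question behind this paper is
whether the likelihood equations of two classical urn models can
have more than one solution. The first model is the
Dirichlet-multinomial law of Mosimann \cite{Mosimann}, which for
two categories is the beta-binomial law of Skellam \cite{Skellam}.
Suppose we observe $M$ vectors $(x_{i1},\ldots,x_{iK})$ of
non-negative integers, each with sum $n$. Up to a constant factor,
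the likelihood of $\alpha\in(0,\infty)^K$ is
\begin{equation}\label{eq:DM}
L(\alpha)=\prod_{i=1}^{M}
\frac{(\alpha_1)_{x_{i1}}\cdots(\alpha_K)_{x_{iK}}}
{(\alpha_1+\cdots+\alpha_K)_n},
\end{equation}
where $(a)_x=\Gamma(a+x)/\Gamma(a)$. The numerator and the
denominator are both log-concave, and their quotient in general is
not.

Good conjectured in \cite{Good} that for $M=1$ the function
(\ref{eq:DM}) is unimodal on the diagonal
$\alpha_1=\cdots=\alpha_K$. Levin and Reeds \cite{LR} proved this
by the variation diminishing property of the Laplace transform.
Their theorem covers several samples and any prescribed ray
$\alpha=s(p_1,\ldots,p_K)$, $s>0$, and their method also applies to
the negative binomial law. In applications, however, the
proportions $p_j$ are unknown too, and unimodality on every ray
does not exclude several local maxima. The full likelihood is
routinely maximized by local methods
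\cite{Griffiths,Minka,ZhouLange}. To our knowledge it has remained
open, even for $K=2$, whether a stationary point found in this way
must be the maximum likelihood estimate. The estimate need not
exist; the case of one binomial observation has recently been
examined in \cite{NPV}.

The second model is Pitman's extension \cite{Pitman,PY} of the
Ewens sampling formula \cite{Ewens}. It gives a partition of
$\{1,\ldots,n\}$ into blocks of sizes $n_1,\ldots,n_k$ the
probability
\begin{equation}\label{eq:EP}
L(\theta,\sigma)=\frac{\prod_{i=1}^{k-1}(\theta+i\sigma)}{(\theta+1)_{n-1}}
\prod_{j=1}^{k}(1-\sigma)_{n_j-1},
\qquad 0\le\sigma<1,\quad\theta>-\sigma.
\end{equation}
Maximum likelihood estimation in this model was studied by Carlton
\cite{Carlton}. For joint estimation of $\theta$ and $\sigma$, the
uniqueness results known to us are asymptotic. Koriyama, Matsuda
and Komaki \cite{KMK} obtain uniqueness with probability tending to
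one when the partition is generated by the model itself.

We shall answer the question for both models, for every sample size
and all data. Our tool comes from the work of Karp and Sitnik
\cite{KS} on log-concavity of $a\mapsto\sum f_k(a)_kx^k/k!$. To
prove their Theorem~1, following an idea which they credit to
Nazarov, they write the quantity of interest as a sum with monotone
weights. The unweighted terms add up to zero by the binomial
theorem and change sign once, and this determines the sign of the
sum. In our setting the zero totals are supplied by the likelihood
equations, and the sign so determined is that of the Hessian at a
stationary point. Section~2 contains three general theorems on the
first two logarithmic derivatives of $(a)_x$. Section~3 applies
them to (\ref{eq:DM}) in Theorem~\ref{th:DM} and to (\ref{eq:EP})
in Theorem~\ref{th:EP}.

\paragraph{2. General theorems.} We begin by recording the sign
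change principle, which is classical, in the form that we need.

\begin{prop}\label{pr:sign}
Let $\nu$ be a positive measure on $\R$ and let $\int D\,d\nu=0$.
Suppose that $D\le0$ to the left of a point $t_0$ and $D\ge0$ to
the right of it. Then $\int gD\,d\nu\ge0$ for every non-decreasing
$g$ for which the integral exists. The inequality is strict if $g$
is strictly increasing and $\int|D|\,d\nu>0$.
\end{prop}
Indeed, $\int gD\,d\nu=\int(g-g(t_0))D\,d\nu$, and the last
integrand is non-negative.

Let $\psi=\Gamma'/\Gamma$. For $a>0$ and real $x\ge0$ put
\[
\phi_a(x)=\psi(a+x)-\psi(a),\qquad \chi_a(x)=\psi'(a)-\psi'(a+x).
\]
For integer $x$ these are the sums of $(a+r)^{-1}$ and $(a+r)^{-2}$
over $0\le r<x$. Since $\phi_a$ is strictly concave, vanishes at
$0$ and grows logarithmically, $x/(a\phi_a(x))$ increases strictly
from $1$ to $\infty$ on $[1,\infty)$. We may therefore define a
function $\eta_a$ on $[1,\infty)$ by
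\begin{equation}\label{eq:eta}
\eta_a\!\left(\frac{x}{a\phi_a(x)}\right)=\frac{\phi_a(x)}{a\chi_a(x)},
\qquad x\ge1.
\end{equation}
Note that $\eta_a(1)=1$. We shall show that $\eta_a(\xi)$ is
concave in $\xi$ and increasing in $a$. First we need an inequality
for the polygamma functions
\[
m_j(y)=(-1)^j\psi^{(j+1)}(y)=\int_0^\infty t^j\omega(t)e^{-yt}dt,
\qquad \omega(t)=\frac{t}{1-e^{-t}}.
\]

\begin{lemma}\label{lm:poly}
Put $R_j=m_jm_{j+2}/m_{j+1}^2$. Then for all $y>0$
\begin{equation}\label{eq:poly}
1<R_0\le2,\qquad R_1-1>\frac32\left(1-\frac1{R_0}\right)^2.
\end{equation}
\end{lemma}
\textbf{Proof.} We first check that $R_j$ is non-decreasing. (This
is known \cite{Yang}, as are the resulting bounds \cite{AW}.) By
the Cauchy--Schwarz inequality $R_j>1$, so that
$\beta_y=m_{j+1}(y)/m_j(y)$ is strictly decreasing. Let $f_y$ be
the probability density on $(0,\infty)$ proportional to
$t^j\omega(\beta_yt)e^{-y\beta_yt}$. It has mean $1$ and second
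moment $R_j(y)$. The function
\[
t^2(\log\omega)''(t)=\left(\frac{t/2}{\sinh(t/2)}\right)^2-1
\]
is strictly decreasing, so $\log(f_y/f_z)$ is strictly concave for
$y<z$. Hence $D=f_z-f_y$ is negative exactly on an interval
$(t_1,t_2)$. Since $\int D=\int tD=0$, Proposition~\ref{pr:sign}
excludes $t_2=\infty$. Thus
\[
R_j(z)-R_j(y)=\int_0^\infty(t-t_1)(t-t_2)D(t)\,dt\ge0.
\]
We have $m_j\sim j!\,y^{-j-1}$ as $y\to\infty$ and
$m_j\sim(j+1)!\,y^{-j-2}$ as $y\to0$. Therefore $R_0\le2$ and
$R_1\ge4/3$. Finally,
\[
R_0(1)=\frac{3\zeta(2)\zeta(4)}{2\zeta(3)^2}=1.848\ldots,\qquad
R_1(1)=\frac{4\zeta(3)\zeta(5)}{3\zeta(4)^2}=1.418\ldots
\]
For $y\le1$ the last inequality in (\ref{eq:poly}) thus follows
from $1/3>\frac32(1-1/1.85)^2$, and for $y\ge1$ it follows from
$0.41>3/8$.~~$\square$

\medskip

Put $\rho=m_0/m_1$. By Lemma~\ref{lm:poly},
\begin{equation}\label{eq:rho}
\rho'=R_0-1>0,\qquad (m_0\rho)'=m_0(R_0-2)\le0.
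\end{equation}
For $0<y<z$ the quotient
\begin{equation}\label{eq:c}
c(y,z)=\frac{\psi(z)-\psi(y)}{\psi'(y)-\psi'(z)}
=\frac{\int_y^z\rho(t)m_1(t)\,dt}{\int_y^zm_1(t)\,dt}
\end{equation}
is an average of $\rho$. Hence it lies between $\rho(y)$ and
$\rho(z)$ and increases with $y$.

\begin{theo}\label{th:concave}
For each $a>0$ the function $\eta_a$ is concave on $[1,\infty)$.
\end{theo}
\textbf{Proof.} For $x>0$ write $\phi=\phi_a(x)$, $\chi=\chi_a(x)$
and $c=\phi/\chi=c(a,a+x)$. Let $p=m_0$, $q=m_1$, $\rho$, $R_0$ and
$R_1$ be evaluated at $a+x$. Then
\[
W:=\frac{d}{dx}\frac{\phi^2}{\chi}=2cp-c^2q.
\]
We claim that $W$ is a strictly concave function of the strictly
decreasing variable $p$. Denote $d/dp$ by a dot and put
$\gamma=(\rho-c)/\chi>0$. Direct differentiation gives
\[
\dot\chi=-1,\qquad \dot c=-\gamma,\qquad
\chi\dot\gamma=\dot\rho+2\gamma,
\]
\[
\rho\dot q=R_0,\qquad q\dot\rho=1-R_0,\qquad
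\rho^2q\ddot q=R_0^2(R_1-1).
\]
Using $p-cq=q\chi\gamma$ we get
\[
\dot W=2c-c^2\dot q-2q\chi\gamma^2,\qquad
\ddot W=-c^2\ddot q-6q\gamma^2+2\gamma(2c\dot q+R_0-3).
\]
With $v=c/\rho\in(0,1)$ and $g=q\gamma>0$ this can be written as
\[
-q\ddot W=\Bigl[R_0^2(R_1-1)-\tfrac32(R_0-1)^2\Bigr]v^2
+6\Bigl(g-\frac{R_0-1}{2}\,v\Bigr)^2+2g(3-R_0)(1-v).
\]
The right-hand side is positive by Lemma~\ref{lm:poly}, which
proves the claim.

Now fix $x_0\ge1$. Since $\phi>xp$, there are constants $A$, $B$
such that
\[
F(x)=A\phi+Bx-\phi^2/\chi
\]
satisfies $F(x_0)=F'(x_0)=0$. Also $F(0+)=0$, so $F'(x_1)=0$ for
some $x_1\in(0,x_0)$. As $F'=Ap+B-W$ is strictly convex in $p$, it
is negative on $(x_1,x_0)$ and positive outside $[x_1,x_0]$. Hence
$F\ge0$ on $(0,\infty)$. Dividing by $a\phi$ we obtain
$\eta_a(\xi)\le A/a+B\xi$ for all $\xi\ge1$, with equality at the
point corresponding to $x_0$. So the graph of $\eta_a$ has an upper
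supporting line at every point.~~$\square$

\medskip

In the next proof we count sign changes under a Laplace integral,
as Levin and Reeds did in \cite{LR}.

\begin{theo}\label{th:monotone}
If $0<a<s$ and $\xi>1$, then $\eta_a(\xi)<\eta_s(\xi)$.
\end{theo}
\textbf{Proof.} Put $U_{a,x}(t)=\omega(t/a)/\omega(xt/a)$. The
formula $\phi_a(x)=\int_0^\infty
e^{-at}(1-e^{-xt})(1-e^{-t})^{-1}dt$ and its derivative in $a$ give
\begin{equation}\label{eq:laplace}
\frac{a\phi_a(x)}{x}=\int_0^\infty U_{a,x}(t)e^{-t}dt,\qquad
\frac{a^2\chi_a(x)}{x}=\int_0^\infty tU_{a,x}(t)e^{-t}dt.
\end{equation}
Choose $x,x'>1$ with $x/(a\phi_a(x))=x'/(s\phi_s(x'))=\xi$ and let
$D=U_{a,x}-U_{s,x'}$. By (\ref{eq:eta}) and (\ref{eq:laplace}),
\[
\int_0^\infty D(t)e^{-t}dt=0,\qquad
\int_0^\infty tD(t)e^{-t}dt=\frac1{\xi\eta_a(\xi)}-\frac1{\xi\eta_s(\xi)}.
\]
In view of Proposition~\ref{pr:sign} it suffices to show that $D$
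changes sign exactly once, from minus to plus.

Let $\kappa(z)=z\omega'(z)/\omega(z)=1-z/(e^z-1)>0$. We have
\[
\frac{z\kappa'(z)}{\kappa(z)}=\frac{z(ze^z-e^z+1)}{(e^z-1)(e^z-1-z)}
=\frac{\sum_{j\ge3}j(j-2)z^j/j!}{\sum_{j\ge3}(2^j-2-j)z^j/j!}.
\]
The ratios $j(j-2)/(2^j-2-j)$ strictly decrease. Indeed, the first
two are $1$ and $4/5$, and at each later step the numerator is less
than doubled while the denominator is more than doubled. A quotient
of power series with positive coefficients whose ratios strictly
decrease is strictly decreasing on $(0,\infty)$ (see \cite{BK}, and
\cite[Lemma~1]{KS} for polynomials). So $z\kappa'/\kappa$ is
strictly decreasing. Consequently $\kappa(vt)/\kappa(t/a)$ strictly
increases in $t$ for $v<1/a$ and strictly decreases for $v>1/a$.

Next,
\begin{equation}\label{eq:logratio}
\log\frac{U_{a,x}(t)}{U_{s,x'}(t)}=\int_0^\infty\kappa(vt)w(v)\frac{dv}{v},
\qquad w={\bf1}_{[1/s,\,x'/s]}-{\bf1}_{[1/a,\,x/a]}.
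\end{equation}
Here $1/s<1/a$. If $x/a\le x'/s$, then $D>0$ everywhere, which is
impossible. So $x/a>x'/s$, whence $w\ge0$ on $(0,1/a)$ and $w\le0$
on $(1/a,\infty)$. It follows that (\ref{eq:logratio}) divided by
$\kappa(t/a)$ is strictly increasing in $t$. Since $\int
De^{-t}dt=0$, the function $D$ has the required sign
pattern.~~$\square$

\medskip

Call a pair $(\mu,\lambda)$ \emph{$a$-admissible} if $\mu\ge
a\lambda>0$. Such a pair has a unique representation
$(\mu,\lambda)=w\,(x,\phi_a(x))$ with $w>0$ and $x\ge1$. We put
\begin{equation}\label{eq:J}
J_a(\mu,\lambda)=w\chi_a(x)=\frac{\lambda}{a\,\eta_a\bigl(\mu/(a\lambda)\bigr)}.
\end{equation}

\begin{theo}\label{th:J}
\emph{a)} Let $a>0$, and let $u_0\ge u_1\ge\cdots\ge0$ be a
non-zero sequence with finite support. Put $\mu=\sum u_r$ and
$\lambda=\sum u_r/(a+r)$. Then $(\mu,\lambda)$ is $a$-admissible
and
\[
\sum_r\frac{u_r}{(a+r)^2}\ge J_a(\mu,\lambda).
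\]

\emph{b)} Let $K\ge2$ and let $(\mu_j,\lambda)$ be $a_j$-admissible
for $j=1,\ldots,K$. Put $s=\sum a_j$ and $\mu=\sum\mu_j$. Then
$(\mu,\lambda)$ is $s$-admissible and for all $h\in\R^K$
\[
\sum_{j=1}^Kh_j^2J_{a_j}(\mu_j,\lambda)\ge
\Bigl(\sum_{j=1}^Kh_j\Bigr)^2J_s(\mu,\lambda).
\]
The inequality is strict if $\mu>s\lambda$ and $h\ne0$.

\emph{c)} Let $a>0$, let $(\mu,\lambda)$ be $(a+1)$-admissible, and
suppose that $\lambda\le\phi_{a+1}(\mu)$. Then
$(\mu+1,\lambda+1/a)$ is $a$-admissible and
\[
a^{-2}+J_{a+1}(\mu,\lambda)\ge J_a(\mu+1,\lambda+1/a).
\]
\end{theo}
\textbf{Proof.} By Theorem~\ref{th:concave} the function $1/\eta_a$
is convex. So $J_a$ is convex and homogeneous of degree one, hence
subadditive, on the cone of $a$-admissible pairs. Write
$V(x)=(x,\phi_a(x),\chi_a(x))$. It follows that every non-zero
finite combination $(\mu,\lambda,I)$ of vectors $V(x)$, $x\ge1$,
with non-negative coefficients satisfies $\mu\ge a\lambda$ and
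$I\ge J_a(\mu,\lambda)$. The combination
$\sum_{x\ge1}(u_{x-1}-u_x)V(x)$ gives a).

For c) write $(\mu,\lambda)=w\,(x,\phi_{a+1}(x))$. The hypothesis
says that $\phi_{a+1}(x)/x\le\phi_{a+1}(\mu)/\mu$. By strict
concavity of $\phi_{a+1}$ this means $x\ge\mu$, that is, $w\le1$.
It remains to note that
\[
\bigl(\mu+1,\ \lambda+1/a,\ J_{a+1}(\mu,\lambda)+a^{-2}\bigr)
=wV(x+1)+(1-w)V(1).
\]

For b) put $\xi_j=\mu_j/(a_j\lambda)\ge1$.
Theorem~\ref{th:monotone} and then Theorem~\ref{th:concave} yield
\[
\sum_j\frac{\lambda}{J_{a_j}(\mu_j,\lambda)}=\sum_ja_j\eta_{a_j}(\xi_j)
\le\sum_ja_j\eta_s(\xi_j)\le s\,\eta_s\Bigl(\frac{\mu}{s\lambda}\Bigr)
=\frac{\lambda}{J_s(\mu,\lambda)}.
\]
If $\mu>s\lambda$, then some $\xi_j>1$ and the first inequality is
strict. When $\sum h_j\ne0$ the claim now follows from the
Cauchy--Schwarz inequality, and when $\sum h_j=0$ it is
obvious.~~$\square$

\begin{corol}\label{cr:hessian}
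Let $K\ge2$ and $n\ge2$. For each $j=1,\ldots,K$ let $u_{j0}\ge
u_{j1}\ge\cdots\ge0$ have finite support and sum $\mu_j>0$, where
$\sum\mu_j=n$. Then the function
\begin{equation}\label{eq:ell}
\ell(\alpha)=\sum_{j=1}^K\sum_{r\ge0}u_{jr}\log(\alpha_j+r)-\log(s)_n,
\qquad s=\alpha_1+\cdots+\alpha_K,
\end{equation}
has negative definite Hessian at every stationary point in
$(0,\infty)^K$.
\end{corol}
\textbf{Proof.} At a stationary point all the sums
$\sum_ru_{jr}/(\alpha_j+r)$ equal $\lambda=\phi_s(n)$. Here
$n>s\lambda$ and $J_s(n,\lambda)=\chi_s(n)$. By
Theorem~\ref{th:J} a) and b), the second derivative in a direction
$h\ne0$ is
\[
\Bigl(\sum_jh_j\Bigr)^2\chi_s(n)
-\sum_jh_j^2\sum_r\frac{u_{jr}}{(\alpha_j+r)^2}<0.~~\square
\]

\paragraph{3. Applications to likelihood functions.} We start with
(\ref{eq:DM}). If a category is never observed, then $L$ is
decreasing in the corresponding parameter, so such categories are
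discarded. Put
\[
u_{jr}=\frac1M\#\{i:x_{ij}>r\},\qquad
\mu_j=\frac1M\sum_{i=1}^Mx_{ij},\qquad
X^2=\sum_{i,j}\frac{(x_{ij}-\mu_j)^2}{\mu_j}.
\]
Then $M^{-1}\log L$ is the function (\ref{eq:ell}), and $X^2$ is
Pearson's statistic of homogeneity. We call the data \emph{pure} if
each of the $M$ vectors has only one non-zero entry.

\begin{theo}\label{th:DM}
Suppose $K\ge2$, $n\ge2$ and all $\mu_j>0$. Then

\emph{a)} the likelihood \emph{(\ref{eq:DM})} has at most one
stationary point in $(0,\infty)^K$, and such a point $\hat\alpha$
is its unique global maximum\emph{;}

\emph{b)} $\hat\alpha$ exists if and only if the data are not pure
and $X^2>M(K-1)$\emph{;}

\emph{c)} if $\hat\alpha$ exists, then the fixed-point iteration of
\emph{\cite{Minka}},
\[
\alpha\mapsto T(\alpha),\qquad
T_j(\alpha)=\alpha_j\,\frac{\sum_i[\psi(\alpha_j+x_{ij})-\psi(\alpha_j)]}
{M[\psi(s+n)-\psi(s)]},
\]
converges to $\hat\alpha$ from every starting point in
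$(0,\infty)^K$.
\end{theo}
\textbf{Proof.} Consider first any array $u_{jr}$ as in
Corollary~\ref{cr:hessian}. The function
$G_j(a)=\sum_ru_{jr}/(a+r)$ has negative derivative and decreases
from $\infty$ to $0$. So for each $s>0$ there is a unique point
$\alpha^*(s)$ with coordinate sum $s$ at which all $G_j(\alpha_j)$
take a common value $\lambda(s)$. It depends smoothly on $s$, and
each of its coordinates increases from $0$ to $\infty$. By strict
concavity, $\alpha^*(s)$ is the unique maximum of $\ell$ on the
slice $\sum\alpha_j=s$. The profile $P(s)=\ell(\alpha^*(s))$
satisfies
\[
P'(s)=\lambda(s)-\phi_s(n).
\]
Thus the stationary points of $\ell$ are the points $\alpha^*(s)$
with $P'(s)=0$. At each of them $P''(s)<0$ by
Corollary~\ref{cr:hessian}. Hence $P'$ has at most one zero $\hat
s$, and in that case it is positive before $\hat s$ and negative
after it. This proves a).

To prove b), write $\alpha=\alpha^*(s)$ and observe that
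\begin{equation}\label{eq:profile}
sP'(s)=\sum_{j,r}\frac{u_{jr}\alpha_j}{\alpha_j+r}-\sum_{r<n}\frac{s}{s+r}
=\sum_{r<n}\frac{r}{s+r}-\sum_{j,r}\frac{ru_{jr}}{\alpha_j+r}.
\end{equation}
As $s\to\infty$ we have $\alpha_j\lambda(s)\to\mu_j$, so that
$\alpha_j/s\to\mu_j/n$ and
\[
s^2P'(s)\to-\Delta,\qquad
\Delta=\sum_j\frac{n}{\mu_j}\sum_rru_{jr}-\binom n2.
\]
If $\Delta<0$, then $P'$ is eventually positive and so has no zero.
There is no zero for $\Delta=0$ either. Otherwise, by the implicit
function theorem, the non-degenerate stationary point would persist
when $u_{jr}$ is replaced by
$(1-\varepsilon)u_{jr}+\varepsilon\mu_j{\bf1}_{\{r=0\}}$ with small
$\varepsilon>0$. But this array satisfies the hypotheses of
Corollary~\ref{cr:hessian} and has $\Delta=-\varepsilon\binom
n2<0$.

For the array coming from the data,
$\sum_rru_{jr}=M^{-1}\sum_i\binom{x_{ij}}2$, which gives
$2\Delta=n(X^2/M-K+1)$. If the data are pure, then $u_{jr}=\mu_j/n$
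for $r<n$. Since $\alpha_j<s$, the first formula in
(\ref{eq:profile}) shows that $P'<0$ everywhere. If they are not
pure, then $sP'(s)\to\sum_ju_{j0}-1>0$ as $s\to0$, and $P'$ has a
zero whenever $\Delta>0$.

For c) note that $T_j(\alpha)=\alpha_jG_j(\alpha_j)/\phi_s(n)$ is
continuous and non-decreasing in every coordinate, and that
$\hat\alpha$ is the only fixed point of $T$. Moreover,
\[
T(\alpha^*(s))=\frac{\lambda(s)}{\phi_s(n)}\,\alpha^*(s),
\]
where the factor exceeds $1$ for $s<\hat s$ and is less than $1$
for $s>\hat s$. Any starting point lies coordinatewise between
$\alpha^*(s_1)$ and $\alpha^*(s_2)$ for some $s_1<\hat s<s_2$. The
orbit of $\alpha^*(s_1)$ increases and stays below $\hat\alpha$,
while that of $\alpha^*(s_2)$ decreases and stays above
$\hat\alpha$. Both converge to a fixed point, hence to
$\hat\alpha$, and so does the orbit between them.~~$\square$

\medskip

\rem The common total cannot be dispensed with. Take $K=2$ and the
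five vectors $(2,0)$, $(2,0)$, $(0,2)$, $(0,2)$, $(5,5)$, using in
each factor of (\ref{eq:DM}) its own total. By the duplication
formula,
\[
\frac{d}{da}\log L(a,a)=\sum_{r=0}^4\frac1{(a+r)(2a+2r+1)}-\frac4{(a+1)(2a+1)}.
\]
This is positive for small $a$, negative at $a=1$ and positive for
large $a$. Since $L$ is symmetric, it has at least two stationary
points.

\medskip

We turn to (\ref{eq:EP}) and denote its parameter domain by $\Pi$.
For $k=1$ and $k=n$, $n\ge2$, the likelihood has supremum $1$ and
does not attain it, so we assume $1<k<n$. The proof will regard the
blocks as categories that enter one at a time, and will use parts
b) and c) of Theorem~\ref{th:J} alternately. To verify the
hypothesis of part c) we need the following fact.

\begin{lemma}\label{lm:nested}
For $y>0$ and $\lambda\ge0$ define $d=d(y,\lambda)\ge0$ by
$\phi_y(d)=\lambda$. Then for $\lambda>0$
\[
\frac1\lambda\frac{\partial d}{\partial y}=E(y,y+d),\qquad
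\text{where}\quad E(y,z)=\frac1{c(y,z)\,m_0(z)}.
\]
The function $E$ does not increase when $[y,z]$ is replaced by a
subinterval.
\end{lemma}
\textbf{Proof.} Put $z=y+d$. Differentiating
$\psi(z)-\psi(y)=\lambda$ we get $\partial d/\partial
y=(m_0(y)-m_0(z))/m_0(z)$, which is the stated formula. We have
already seen that $c$ increases with $y$. Further, by (\ref{eq:c}),
\[
\frac{\partial}{\partial z}\bigl(c\,m_0(z)\bigr)
=\frac{m_1(z)}{m_0(y)-m_0(z)}\bigl(m_0(z)\rho(z)-c\,m_0(y)\bigr).
\]
This is non-positive, because $c\,m_0(y)\ge\rho(y)m_0(y)\ge
\rho(z)m_0(z)$ by (\ref{eq:rho}).~~$\square$

\begin{theo}\label{th:EP}
Suppose $1<k<n$ and let $\ell=\log L$, with $L$ given by
\emph{(\ref{eq:EP})}. Then

\emph{a)} the Hessian of $\ell$ is negative definite at every point
of $\Pi$ where $\ell_\theta=\ell_\sigma=0$\emph{;}

\emph{b)} $L$ has exactly one local maximum
$(\hat\theta,\hat\sigma)$ on $\Pi$\emph{;} it is the global
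maximum, and no other point of $\Pi$ is stationary\emph{;}

\emph{c)} if $\theta_0$ is the positive root of
$\sum_{r=0}^{n-1}\theta/(\theta+r)=k$, then $\hat\sigma>0$ if and
only if
\[
\frac{k(k-1)}{2\theta_0}>\sum_{j=1}^k\sum_{r=1}^{n_j-1}\frac1r,
\]
and otherwise $(\hat\theta,\hat\sigma)=(\theta_0,0)$.
\end{theo}
\textbf{Proof.} Put $m=k-1$, $N=n-1$, $b=1-\sigma$, $s=\theta+1$,
$y_i=\theta+i\sigma$ and $u_r=\#\{j:n_j-1>r\}$. Then
\[
\ell=\sum_{i=1}^m\log y_i+\sum_ru_r\log(b+r)-\log(s)_N,
\]
and
\begin{equation}\label{eq:shift}
y_1+b=s,\qquad y_{i+1}+b=y_i+1.
\end{equation}
Write also
\[
\mu=\sum_ru_r=N-m,\quad G=\sum_r\frac{u_r}{b+r},\quad
I=\sum_r\frac{u_r}{(b+r)^2},\quad \lambda_i=\sum_{j=i}^m\frac1{y_j}.
\]
The equations $\ell_\theta=0$ and $\ell_\sigma=0$ read
\begin{equation}\label{eq:score}
\lambda_1=\phi_s(N),\qquad \lambda_1+\cdots+\lambda_m=G.
\end{equation}
Assume that they hold. We split $\mu$ and $I$ into the parts
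$\mu_i=\mu\lambda_i/G$ and $I_i=I\lambda_i/G$, $i=1,\ldots,m$. By
Theorem~\ref{th:J} a) and homogeneity, $(\mu_i,\lambda_i)$ is
$b$-admissible and
\begin{equation}\label{eq:parts}
I_i\ge J_b(\mu_i,\lambda_i).
\end{equation}
Let $N_i=\sum_{j=i}^m(1+\mu_j)$, so that $N_1=N$ and
$N_{m+1}=\lambda_{m+1}=0$.

Our first claim is that
\begin{equation}\label{eq:surplus}
D_i:=N_i-d(y_i+b,\lambda_i)\ge0,\qquad i=1,\ldots,m+1.
\end{equation}
Clearly $D_{m+1}=0$, and $D_1=0$ by (\ref{eq:score}). From
$\psi(y_i+1)-\psi(y_i)=1/y_i$ and (\ref{eq:shift}) we have
$d(y_i,\lambda_i)=1+d(y_{i+1}+b,\lambda_{i+1})$. Hence, by
Lemma~\ref{lm:nested},
\[
D_i-D_{i+1}=\mu_i-d(y_i+b,\lambda_i)+d(y_i,\lambda_i)
=\lambda_i\left(\frac\mu G-\int_0^bE\bigl(y_i+t,z_i(t)\bigr)\,dt\right),
\]
where $\psi(z_i(t))=\psi(y_i+t)+\lambda_i$. Since $0\le\sigma<1$,
for $i<m$ we have $y_{i+1}\ge y_i$ and
\[
\psi(z_{i+1}(t))-\psi(z_i(t))=\psi(y_i+t+\sigma)-\psi(y_i+t)-\frac1{y_i}
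\le\frac1{y_i+t}-\frac1{y_i}\le0.
\]
So the intervals $[y_i+t,z_i(t)]$ shrink as $i$ grows, and the
integrals do not increase by Lemma~\ref{lm:nested}. The sequence
$D_j-D_{j+1}$, $j=1,\ldots,m$, therefore has zero sum and changes
sign at most once, from minus to plus. Proposition~\ref{pr:sign}
with the weights ${\bf1}_{\{j\ge i\}}$ gives (\ref{eq:surplus}).

Now fix $\tau\in\R$ and put
\[
h_i=1-i\tau,\qquad
Q_i=\sum_{j=i}^m\left(\frac{h_j^2}{y_j^2}+\tau^2I_j\right),\qquad Q_{m+1}=0.
\]
We show by downward induction on $i=m,\ldots,1$ that
\begin{align}
Q_{i+1}+h_i^2/y_i^2&\ge h_i^2\,J_{y_i}(N_{i+1}+1,\lambda_i),\label{eq:step1}\\
Q_i&\ge h_{i-1}^2\,J_{y_i+b}(N_i,\lambda_i),\label{eq:step2}
\end{align}
the pairs on the right being admissible. For $i=m$, formula
(\ref{eq:step1}) is an equality, since $J_y(1,1/y)=y^{-2}$. For
$i<m$, the induction hypothesis (\ref{eq:step2}) and
(\ref{eq:shift}) give $Q_{i+1}\ge
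h_i^2J_{y_i+1}(N_{i+1},\lambda_{i+1})$. The inequality
$D_{i+1}\ge0$ means that $\lambda_{i+1}\le\phi_{y_i+1}(N_{i+1})$,
so (\ref{eq:step1}) follows from Theorem~\ref{th:J} c). To obtain
(\ref{eq:step2}), add $\tau^2$ times (\ref{eq:parts}) to
(\ref{eq:step1}) and apply Theorem~\ref{th:J} b), noting that
$h_i+\tau=h_{i-1}$.

For $i=1$ this last application is strict, because $h_0=1$ and
because $N\ge2$ implies $N>s\phi_s(N)$. Thus
\[
\sum_{i=1}^m\frac{(1-i\tau)^2}{y_i^2}+\tau^2I=Q_1
>J_s(N,\phi_s(N))=\chi_s(N).
\]
This says that the second derivative of $\ell$ in the direction
$(1,-\tau)$ is negative. Since also $\ell_{\sigma\sigma}<0$
throughout $\Pi$, statement a) is proved.

To prove b), choose three elements of which exactly two share a
block. The probabilities (\ref{eq:EP}) are exchangeable and
consistent under restriction to a subset \cite{Pitman}, so
\[
L\le\frac{(\theta+\sigma)(1-\sigma)}{(\theta+1)(\theta+2)}
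\le\min\Bigl\{\theta+\sigma,\ 1-\sigma,\ \frac1{\theta+2}\Bigr\}.
\]
Hence the sets $\{L\ge\varepsilon\}$, $\varepsilon>0$, are compact
in $\Pi$, and a global maximum exists. Call a point of $\Pi$
\emph{critical} if $\ell_\theta=0$ and either $\ell_\sigma=0$, or
$\sigma=0$ and $\ell_\sigma<0$. Every local maximum is critical.
Conversely, every critical point is a strict local maximum on
$\Pi$. In the first case this follows from a). In the second it
follows from $\ell_\sigma<0$ and the fact that
\begin{equation}\label{eq:ewens}
\theta\,\ell_\theta(\theta,0)=k-\sum_{r=0}^{n-1}\frac{\theta}{\theta+r}
\end{equation}
is strictly decreasing.

For each $\theta>-1$ the strictly concave function
$\ell(\theta,\cdot)$ has a unique maximum point $\sigma^*(\theta)$
on the corresponding section of $\Pi$. By uniqueness and the
compactness just noted, $\sigma^*$ is continuous. Therefore
$P(\theta)=\ell(\theta,\sigma^*(\theta))$ has derivative
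$\ell_\theta(\theta,\sigma^*(\theta))$. The critical points are
precisely the points $(\theta,\sigma^*(\theta))$ with
$P'(\theta)=0$, so every zero of $P'$ is a strict local maximum of
$P$. Between two such zeros $P$ would have a local minimum, which
is impossible. There is thus exactly one critical point, and b)
follows.

Finally, by (\ref{eq:ewens}) the only possible critical point with
$\sigma=0$ is $(\theta_0,0)$. It is critical if and only if
$\ell_\sigma(\theta_0,0)\le0$. This derivative is the difference of
the two sides of the inequality in c).~~$\square$

\medskip

\rem Theorem~\ref{th:EP} holds for every $n$ and does not assume
that the partition was generated by the model. The condition
$\sigma\ge0$ was used to nest the intervals in the proof of
(\ref{eq:surplus}). We make no claim about the finite-population
branch of Pitman's family, in which $\sigma<0$ and $-\theta/\sigma$
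is an integer.

\end{document}
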